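\documentclass{amsart}

\usepackage{amssymb, amsmath}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\we}{\wedge}
\newcommand{\ST}{\mathrm{ST}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Homomorphisms into two part Weyl modules]{On homomorphisms into two part Weyl modules: a proof without straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\la,\mu$ be partitions of the same integer, with $\mu$ of length at most two. Maliakas and Stergiopoulou proved that, under certain divisibility conditions, the sum of the standard tableaux of shape $\mu$ and weight $\la$ defines a nonzero homomorphism $\Delta(\la)\to\Delta(\mu)$ of Weyl modules in characteristic $p$. We give a short proof by showing that this sum is the image of a single divided power monomial under a map that commutes with the upper unitriangular group. The proof also yields the converse, and it extends to partitions $\mu$ of any length.
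\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be an infinite field of characteristic $p>0$. A basic question about the Weyl modules $\Delta(\la)$ of $GL_n(K)$ is to decide when there is a nonzero homomorphism $\Delta(\la)\to\Delta(\mu)$. Families of such maps were constructed by Carter and Lusztig \cite{CL} and by Carter and Payne \cite{CP}. For $n=3$ the question was answered by Cox and Parker \cite{CoP} when $p>2$ and by Maliakas and Stergiopoulou \cite{MS2} when $p=2$.

This paper concerns Theorem 3.1 of Maliakas and Stergiopoulou \cite{MS}. For $\mu=(\mu_1,\mu_2)$ with $\mu_2\le\la_1\le\mu_1$, it gives arithmetic conditions under which the sum of the standard tableaux of shape $\mu$ and weight $\la$ defines a nonzero homomorphism. The same sum had appeared in work of Lyle \cite{Ly} on complex Hecke algebras. The proof in \cite{MS} evaluates the map of each tableau on the relations of $\Delta(\la)$, rewrites the result in the standard basis by an explicit straightening law, and collects coefficients by several binomial summations. Evangelou, Maliakas and Stergiopoulou \cite{EMS} extended the theorem to longer partitions $\mu$ using the same straightening law and summations. These computations are also the ones used for $n=3$ in \cite{MS2}.

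We treat the sum as a whole. Multiply each of the first $\mu_2$ tensor factors of the symmetric tensor
\[
e_1^{(\la_1-\mu_2)}e_2^{(\la_2)}\cdots e_n^{(\la_n)}
\]
by $e_1$ in the exterior algebra. We show that the result is exactly the sum of the standard tableaux. Upper unitriangular matrices fix $e_1$, so it is enough to let them act on this one monomial, and the coefficients that appear are the binomial coefficients in the hypothesis of the theorem. No straightening law, standard basis theorem or binomial summation enters the argument. As in \cite{MS}, we take as known the presentation of $\Delta(\la)$ of Akin, Buchsbaum and Weyman \cite{ABW}.

In effect, we reduce the theorem to the computation for $\mu_2=0$, which is well known. It corresponds to James' criterion \cite[Theorem 24.4]{Jam} for a Specht module to have a trivial submodule. Proofs of that criterion by means of the Borel subgroup were given by Hemmer \cite{He} and by Donkin and Geranios \cite[Section 3]{DG}. Constructing homomorphisms from vectors fixed by the unitriangular group is also classical \cite{CL,CP}. Our contribution is the reduction itself, Lemma \ref{theta}.

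Section 2 collects the background and Section 3 contains the statement of the theorem. The reduction is carried out in Section 4 and the proof is completed in Section 5. In Section 6, which is not needed for the main theorem, we apply the same argument to partitions $\mu$ with more parts.

\section{Preliminaries}

\subsection{Notation}
Let $G=GL_n(K)$ and let $V=K^n$ have basis $e_1,\dots,e_n$. Since $K$ is infinite, homomorphisms of modules over the Schur algebra $S_K(n,r)$ are the same as $G$-homomorphisms. We write $\we(n,r)$ for the set of $n$-tuples of nonnegative integers with sum $r$, and $\we^+(n,r)$ for the set of partitions among them. Trailing zeros may be omitted. For $\nu\in\we(n,r)$, $1\le i<n$ and $1\le t\le\nu_{i+1}$, put
\[
\nu(i,t)=(\nu_1,\dots,\nu_i+t,\nu_{i+1}-t,\dots,\nu_n).
\]
For $s\in K$, let $u_i(s)\in G$ send $e_{i+1}$ to $e_{i+1}+se_i$ and fix the other basis vectors.

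We identify the divided power $D_aV$ with the space of symmetric tensors in $V^{\otimes a}$. Then $x^{(a)}=x^{\otimes a}$ for $x\in V$. For $\beta\in\we(n,a)$, the monomial
\[
e^{(\beta)}=e_1^{(\beta_1)}\cdots e_n^{(\beta_n)}\in D_aV
\]
is the sum of all basis tensors $e_{i_1}\otimes\cdots\otimes e_{i_a}$ of weight $\beta$, each taken once. In the divided power algebra we have
\begin{equation}\label{rules}
(x+y)^{(a)}=\sum_{t=0}^a x^{(t)}y^{(a-t)},\qquad x^{(a)}x^{(t)}=\tbinom{a+t}{t}x^{(a+t)}.
\end{equation}

For $\nu\in\we(n,r)$, let
\[
D(\nu)=D_{\nu_1}V\otimes\cdots\otimes D_{\nu_n}V,\qquad z_\nu=e_1^{(\nu_1)}\otimes\cdots\otimes e_n^{(\nu_n)}.
\]
The element $z_\nu$ generates $D(\nu)$. For each $S_K(n,r)$-module $M$, evaluation at $z_\nu$ identifies $\Hom_G(D(\nu),M)$ with the $\nu$-weight space of $M$, see \cite[Section 2]{AB}.

Let $\mu\in\we^+(n,r)$ have column lengths $\mu^t_1,\dots,\mu^t_{\mu_1}$. The Weyl module $\Delta(\mu)$ is the image of the map
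\[
d'_\mu:D(\mu)\to\La(\mu^t)=\La^{\mu^t_1}V\otimes\cdots\otimes\La^{\mu^t_{\mu_1}}V
\]
which places the factors of $D_{\mu_i}V\subseteq V^{\otimes\mu_i}$ along row $i$ of the diagram of $\mu$ and takes the exterior product down each column \cite[II.1]{ABW}. In particular, for $\mu=(\mu_1,\mu_2)$ and $x,y\in V$,
\begin{equation}\label{dprime}
d'_\mu\bigl(x^{(\mu_1)}\otimes y^{(\mu_2)}\bigr)=(x\we y)^{\otimes\mu_2}\otimes x^{\otimes(\mu_1-\mu_2)}.
\end{equation}

\subsection{Relations for Weyl modules}
Theorem II.3.16 of \cite{ABW} describes $\ker d'_\la$ as the sum of the images of certain maps $D(\la(i,t))\to D(\la)$. Evaluating these maps at the generators $z_{\la(i,t)}$ gives the following form of that result.

\begin{theorem}[\cite{ABW}]\label{abw}
For $\la\in\we^+(n,r)$, the $G$-module $\ker d'_\la$ is generated by the elements $x_{i,t}$, $1\le i<n$, $1\le t\le\la_{i+1}$, where $x_{i,t}$ is obtained from $z_\la$ by replacing the factor $e_{i+1}^{(\la_{i+1})}$ with $e_i^{(t)}e_{i+1}^{(\la_{i+1}-t)}$.
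\end{theorem}

We use it only through the usual highest weight criterion, cf.\ \cite[II.2.13]{Jan}.

\begin{lemma}\label{crit}
A $G$-homomorphism $f:D(\la)\to M$ factors through $d'_\la:D(\la)\to\Delta(\la)$ if and only if $f(z_\la)$ is fixed by all $u_i(s)$.
\end{lemma}

\begin{proof}
By \eqref{rules} we have $u_i(s)f(z_\la)-f(z_\la)=\sum_{t=1}^{\la_{i+1}}s^tf(x_{i,t})$. As $K$ is infinite, this vanishes for all $i$ and $s$ exactly when $f$ kills every $x_{i,t}$.
\end{proof}

\subsection{Tableaux}
By a \emph{tableau} of shape $\mu$ we mean a filling of the diagram of $\mu$ by numbers in $\{1,\dots,n\}$ with weakly increasing rows. It is \emph{standard} if its columns increase strictly, and it has \emph{weight} $\la$ if each $j$ occurs $\la_j$ times. Let $\ST_\la(\mu)$ be the set of standard tableaux of shape $\mu$ and weight $\la$. If row $i$ of a tableau $T$ has weight $\beta^i$, put
\[
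[T]=d'_\mu\bigl(e^{(\beta^1)}\otimes e^{(\beta^2)}\otimes\cdots\bigr)\in\Delta(\mu).
\]
This vector has the same weight as $T$. For $T$ of weight $\la$, let $\phi_T:D(\la)\to\Delta(\mu)$ be the unique $G$-homomorphism with $\phi_T(z_\la)=[T]$. For standard $T$ with two rows, these are the maps of \cite[Section 2.4]{MS}.

\section{Main result}

For integers $x\ge1$ and $y\ge0$, let
\[
R(x,y)=\gcd\bigl\{\tbinom{x+t-1}{t}:1\le t\le y\bigr\},
\]
with $R(x,0)=0$. Thus $p$ divides $R(a+1,y)$ exactly when $\tbinom{a+t}{t}=0$ in $K$ for $1\le t\le y$.

\begin{theorem}\label{main}
Let $K$ be an infinite field of characteristic $p>0$. Suppose $\la=(\la_1,\dots,\la_m)$ and $\mu=(\mu_1,\mu_2)$ are partitions of $r$ with $\la_m\ne0$, $2\le m\le n$ and $\mu_2\le\la_1\le\mu_1$. Put $l=\min\{\la_2,\mu_1-\la_1\}$. Then
\[
\psi=\sum_{T\in\ST_\la(\mu)}\phi_T
\]
induces a nonzero homomorphism $\Delta(\la)\to\Delta(\mu)$ if and only if $p$ divides
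\[
R(\la_1-\mu_2+1,l)\quad\text{and}\quad R(\la_i+1,\la_{i+1})\ \text{ for } i=2,\dots,m-1.
\]
\end{theorem}

\begin{remark}
The `if' part is \cite[Theorem 3.1]{MS}. It is stated there for $n\ge r$, with the remark that $n\ge m$ suffices. The `only if' part is implicit in the coefficients computed in \cite[Section 5]{MS}. For $n=3$ and $p=2$, see also the proof of \cite[Theorem 4.1]{MS2}.
\end{remark}

\section{The sum of the standard tableaux}

Let $\la,\mu$ be as in Theorem \ref{main}. Since $\mu_2\le\la_1$, we have
\[
\alpha=(\la_1-\mu_2,\la_2,\dots,\la_n)\in\we(n,\mu_1).
\]
Define a linear map $\theta:V^{\otimes\mu_1}\to\La(\mu^t)=(\La^2V)^{\otimes\mu_2}\otimes V^{\otimes(\mu_1-\mu_2)}$ by
\[
\theta(v_1\otimes\cdots\otimes v_{\mu_1})=(e_1\we v_1)\otimes\cdots\otimes(e_1\we v_{\mu_2})\otimes v_{\mu_2+1}\otimes\cdots\otimes v_{\mu_1}.
\]
It adds $(\mu_2,0,\dots,0)$ to weights. It commutes with every $u_i(s)$, because $u_i(s)$ fixes $e_1$.

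\begin{lemma}\label{theta}\leavevmode
\begin{enumerate}
\item For $\beta\in\we(n,\mu_1)$, we have $\theta(e^{(\beta)})\ne0$ if and only if $\beta_1\le\mu_1-\mu_2$.
\item We have $\theta(e^{(\alpha)})=\sum_{T\in\ST_\la(\mu)}[T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\theta$ kills the basis tensors that have $e_1$ in one of the first $\mu_2$ places, and it sends the others to distinct elements of the usual basis of $\La(\mu^t)$. A basis tensor of the second kind with weight $\beta$ exists exactly when $\beta_1\le\mu_1-\mu_2$.

(2) Let $w=e_1+\cdots+e_n$ and $y=e_2+\cdots+e_n$. Then $e_1\we w=w\we y$, so \eqref{dprime} gives
\begin{equation}\label{key}
\theta\bigl(w^{(\mu_1)}\bigr)=d'_\mu\bigl(w^{(\mu_1)}\otimes y^{(\mu_2)}\bigr).
\end{equation}
By \eqref{rules}, $w^{(\mu_1)}$ is the sum of all monomials of degree $\mu_1$, and $y^{(\mu_2)}$ is the sum of all monomials of degree $\mu_2$ not involving $e_1$. Take components of weight $\la$ in \eqref{key}. On the left we get $\theta(e^{(\alpha)})$. On the right we get the sum of the $[T]$ over the tableaux of shape $\mu$ and weight $\la$ with no $1$ in the second row. Such a tableau is standard, because its first row begins with $\la_1\ge\mu_2$ ones. Conversely, no standard tableau has a $1$ in its second row.
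\end{proof}

\section{Proof of the main theorem}

Let $v=\psi(z_\la)$. By Lemma \ref{theta}(2), $v=\theta(e^{(\alpha)})$. By Lemma \ref{theta}(1), $v\ne0$, since $\la_1\le\mu_1$. In view of Lemma \ref{crit}, it remains to decide when $v$ is fixed by all $u_i(s)$.

Substitute $e_{i+1}+se_i$ for $e_{i+1}$ in $e^{(\alpha)}$, expand by \eqref{rules} and apply $\theta$. As $\theta$ commutes with $u_i(s)$, we obtain
\begin{equation}\label{action}
u_i(s)v-v=\sum_{t=1}^{\alpha_{i+1}}s^t\tbinom{\alpha_i+t}{t}\,\theta\bigl(e^{(\alpha(i,t))}\bigr).
\end{equation}
Here $\alpha_{i+1}=\la_{i+1}$, so the sum is empty for $i\ge m$. The first entry of $\alpha(i,t)$ is $\la_1-\mu_2$ if $i\ge2$, and it is $\la_1-\mu_2+t$ if $i=1$. Hence, by Lemma \ref{theta}(1), the vector $\theta(e^{(\alpha(i,t))})$ is always nonzero for $i\ge2$, while for $i=1$ it is nonzero exactly when $t\le\mu_1-\la_1$. Since $K$ is infinite, \eqref{action} vanishes for all $i$ and $s$ if and only if, in $K$,
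\begin{align*}
\tbinom{\la_1-\mu_2+t}{t}&=0\qquad(1\le t\le l),\\
\tbinom{\la_i+t}{t}&=0\qquad(2\le i\le m-1,\ 1\le t\le\la_{i+1}).
\end{align*}
These are the divisibility conditions of Theorem \ref{main}. \qed

\section{Partitions with more than two parts}

We now let $\mu$ have any number of parts. For $\la,\mu\in\we^+(n,r)$, put $\mu_{n+1}=0$, $c_0=0$ and
\[
\alpha_i=\la_i-\mu_{i+1},\qquad c_i=\sum_{k=1}^i(\mu_k-\la_k)\qquad(1\le i\le n).
\]
Let $\mathcal T_\la(\mu)$ be the set of tableaux of shape $\mu$ and weight $\la$ in which, for each $k$, all entries of row $k$ are at least $k$. It contains $\ST_\la(\mu)$.

\begin{theorem}\label{general}
Suppose $\alpha_i\ge0$ and $c_i\ge0$ for all $i$. Then $\sum_{T\in\mathcal T_\la(\mu)}\phi_T$ induces a nonzero homomorphism $\Delta(\la)\to\Delta(\mu)$ if and only if $p$ divides
\[
R\bigl(\alpha_i+1,\min\{\alpha_{i+1},c_i\}\bigr)\quad\text{for } i=1,\dots,n-1.
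\]
\end{theorem}

\begin{proof}
We have $\alpha\in\we(n,\mu_1)$. Define $\theta:V^{\otimes\mu_1}\to\La(\mu^t)$ by
\[
\theta(v_1\otimes\cdots\otimes v_{\mu_1})=\bigotimes_{j=1}^{\mu_1}\bigl(e_1\we\cdots\we e_{\mu^t_j-1}\we v_j\bigr).
\]
This map adds $(\mu_2,\dots,\mu_n,0)$ to weights. It commutes with the $u_i(s)$, since they fix each $e_1\we\cdots\we e_k$. Hence \eqref{action} holds for $v=\theta(e^{(\alpha)})$.

Let $w_k=e_k+\cdots+e_n$. Then $e_1\we\cdots\we e_{k-1}\we w_1=w_1\we\cdots\we w_k$, and so
\[
\theta\bigl(w_1^{(\mu_1)}\bigr)=d'_\mu\bigl(w_1^{(\mu_1)}\otimes\cdots\otimes w_n^{(\mu_n)}\bigr).
\]
Taking components of weight $\la$, we find $v=\sum_{T\in\mathcal T_\la(\mu)}[T]$.

A basis tensor $e_{i_1}\otimes\cdots\otimes e_{i_{\mu_1}}$ has nonzero image under $\theta$ exactly when $i_j\ge\mu^t_j$ for all $j$. This means that, for each $k$, the vectors $e_1,\dots,e_k$ occur only in the last $\mu_1-\mu_{k+1}$ places. The nonzero images are distinct basis elements of $\La(\mu^t)$. Therefore $\theta(e^{(\beta)})\ne0$ if and only if
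\[
\beta_1+\cdots+\beta_k\le\mu_1-\mu_{k+1}\quad\text{for all }k;
\]
for the `if' direction, take the tensor of weight $\beta$ with $i_1\ge\cdots\ge i_{\mu_1}$. Now $\alpha_1+\cdots+\alpha_k=\mu_1-\mu_{k+1}-c_k$. Thus $v\ne0$, and $\theta(e^{(\alpha(i,t))})\ne0$ exactly when $t\le c_i$. The result follows from \eqref{action} and Lemma \ref{crit}.
\end{proof}

\begin{remark}
Assume $c_i\ge0$ for all $i$. The pairs $\la,\mu$ considered in \cite[Definition 3.1]{EMS} are those with $\alpha_k\ge c_{k-1}$ whenever $\mu_{k+1}>0$. For these pairs $\mathcal T_\la(\mu)=\ST_\la(\mu)$. Indeed, let $T\in\mathcal T_\la(\mu)$ and $\mu_{k+1}>0$. The first $k-1$ rows of $T$ contain all entries less than $k$, and hence exactly $c_{k-1}$ other entries. So row $k$ begins with at least $\la_k-c_{k-1}\ge\mu_{k+1}$ entries equal to $k$, while all entries of row $k+1$ exceed $k$. Thus, for the pairs of \cite{EMS}, Theorem \ref{general} determines exactly when the sum of the standard tableaux induces a nonzero homomorphism.
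\end{remark}

\begin{example}
Let $p=2$, $n=5$, $\la=(3,2,1,1,1)$ and $\mu=(5,2,1)$. Then $\alpha=(1,1,1,1,1)$ and $(c_1,\dots,c_4)=(2,2,2,1)$. Each of the four integers in Theorem \ref{general} equals $R(2,1)=2$, so $\Hom_G(\Delta(\la),\Delta(\mu))\ne0$. Since $\alpha_2<c_1$, this pair lies outside the family of the previous remark.
\end{example}

\end{document}
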